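\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Sq}{\operatorname{Sq}}

\title[Free circle actions on cohomology $S^2\times S^5$s]{Free circle actions on manifolds with the cohomology ring of $S^2\times S^5$: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reiser showed, with the help of a computer search, that exactly $462$ of the $672$ oriented closed, simply-connected spin $7$-manifolds with the cohomology ring of $S^2\times S^5$ carry a free circle action, and that each of these carries infinitely many. We give a short proof in which the search is replaced by one quadratic congruence and three linear families. We also construct, by hand, invariant metrics of positive Ricci curvature on $435$ of these manifolds.
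\end{abstract}

\maketitle

\section{Introduction and main results}

This article concerns the following existence problem in the smooth category.

\begin{Question}
Which closed, simply-connected manifolds carry a free circle action?
\end{Question}

The answer is known in dimension $5$ by work of Duan--Liang \cite{DL05}, and in dimension $6$ by work of Goldstein--Lininger \cite{GL71} and Duan \cite{Du26}. In dimension $7$, homotopy spheres were treated by Montgomery--Yang \cite{MY68}, $2$-connected manifolds by Jiang \cite{Ji14}, and manifolds homeomorphic to $S^2\times S^5$, among others, by Xu \cite{Xu25}. Recently, Reiser \cite{Re26} settled the question for the following class.

\begin{Definition}
We call $M$ a \emph{spin cohomology $S^2\times S^5$} if it is a closed, oriented, simply-connected spin $7$-manifold with $H^*(M)\cong H^*(S^2\times S^5)$ as rings.
\end{Definition}

Such manifolds are classified by their Kreck--Stolz invariants $s_1,s_2,s_3\in\Q/\Z$. As in \cite{Re26}, we replace $s_3$ by $s_3-4s_2$. Clearing denominators, we write
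\[
a=28s_1\in\Z/28,\qquad b=12s_2\in\Z/12,\qquad t=2(s_3-4s_2)\in\Z/2 .
\]
Our purpose is to give a simpler proof of the main theorem of \cite{Re26}, in its precise form \cite[Theorems A and 4.1]{Re26}.

\begin{theoremAlph}[Reiser]\label{T:A}
Let $M$ be a spin cohomology $S^2\times S^5$.
\begin{enumerate}
\item $M$ has a free circle action with spin orbit space if and only if $t=1$ or $4\mid b$.
\item $M$ has a free circle action with non-spin orbit space if and only if $t=0$ and both $a$ and $b$ are even.
\item In either case, $M$ has infinitely many pairwise non-equivalent actions of that kind.
\end{enumerate}
Consequently, free circle actions exist on exactly $462$ of the $672$ oriented diffeomorphism types. These represent $18$ of the $24$ oriented homeomorphism types and $12$ of the $18$ oriented homotopy types.
\end{theoremAlph}

The proof in \cite{Re26} finds most of the actions by a computer search, recorded in tables of $567$ circle bundles. The tables are used again to count homotopy types. Part (3) needs in addition a Diophantine lemma and a finiteness result for plumbed $6$-manifolds.

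We keep the starting point of \cite{Xu25,Re26}, which is to describe the orbit space $N$ by the Wall--Jupp classification and to compute invariants on the disc bundle. The rest changes as follows.
\begin{itemize}
\item We express $a$ and $b$ through two vectors in the unimodular lattice $H^2(N)$. The obstructions become parity arguments.
\item We use the freedom in $p_1(N)$. Existence in (1) then comes down to a single congruence $B^2\equiv F(P)\bmod 672$, and existence in (2) is linear. Part (3) follows at once, since a congruence class is infinite.
\item We determine $\pi_4(M)$, and with it the homotopy types, from one Steenrod square.
\end{itemize}
No result of \cite{Re26} is used.

The computer search also underlies the curvature result of \cite{Re26}. In the last section, which is not needed for Theorem~\ref{T:A}, we show the following by hand.

\begin{theoremAlph}\label{T:B}
Let $M$ be a spin cohomology $S^2\times S^5$ such that
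\begin{enumerate}
\item $t=1$ or $4\mid b$, or
\item $t=0$, $b\equiv2\bmod4$ and $a\in\{0,\pm4,\pm8\}$.
\end{enumerate}
Then $M$ has infinitely many pairwise non-equivalent free circle actions, each of which preserves some metric of positive Ricci curvature.
\end{theoremAlph}

Theorem~\ref{T:B} covers $420+15=435$ types, whereas \cite[Theorem B]{Re26} states $441$. We do not prove the larger number. The $420$ types in (1) are the same as there. For the others, our values of $s_1$ disagree with \cite[Table A.3]{Re26}, and we find that the orbit spaces used there give exactly our $435$ types; see Remark~\ref{R:table}. The $15$ types in (2) are among those left open in \cite[Question 1.6]{Re26}.

Section~\ref{S:prel} collects background on circle bundles and $6$-manifolds, and Section~\ref{S:class} classifies spin cohomology $S^2\times S^5$s. Theorem~\ref{T:A} is proved in Section~\ref{S:bundles} and Theorem~\ref{T:B} in Section~\ref{S:further}.

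\section{Preliminaries}\label{S:prel}

Cohomology has integer coefficients unless we say otherwise. A top-degree class on a closed oriented manifold is identified with an integer.

\subsection{Free circle actions}
A free circle action on a closed manifold is the same as a principal circle bundle over the orbit space $N$, and the bundle is determined by its Euler class $e\in H^2(N)$. We write $M(N,e)$ for the total space. Two actions are \emph{equivalent} if they are conjugate by a diffeomorphism. Such a diffeomorphism descends to the orbit spaces and matches the Euler classes. Hence, when $N$ is an orientable $6$-manifold,
\begin{equation}\label{EQ:cube}
|e^3|\ \text{ is an invariant of the equivalence class of the action.}
\end{equation}

\subsection{Simply-connected 6-manifolds}
We need only the existence part of the classification.

\begin{Theorem}[Wall \cite{Wa66}, Jupp \cite{Ju73}]\label{T:Jupp}
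Let $H$ be a finitely generated free abelian group with a symmetric trilinear form $(x,y,z)\mapsto xyz$, a linear form $x\mapsto p_1x$ and an element $w_2\in H/2H$. These data are $H^2(N)$, the cup product, $p_1(N)$ and $w_2(N)$ for some closed, oriented, simply-connected $6$-manifold $N$ with torsion-free homology and $b_3(N)=0$ if and only if
\begin{equation}\label{EQ:Jupp}
\omega^3\equiv p_1\omega \pmod{48}\qquad\text{for all $\omega\in H$ that reduce to $w_2$.}
\end{equation}
\end{Theorem}

For $w_2=0$, putting $\omega=2x$ turns \eqref{EQ:Jupp} into
\begin{equation}\label{EQ:Wall}
p_1x\equiv4x^3\pmod{24}\qquad\text{for all }x\in H.
\end{equation}

\section{Classification of spin cohomology $S^2\times S^5$s}\label{S:class}

Let $M$ be a spin cohomology $S^2\times S^5$. A \emph{coboundary} of $M$ is a compact oriented manifold $W$ with $\partial W=M$, together with classes $z,c\in H^2(W)$ such that $z|_M$ generates $H^2(M)$, $c|_M=0$ and $c$ reduces to $w_2(W)$. There is always one with $c=0$ \cite{KS91}. Since $H^3(M)=H^4(M)=0$, we have $H^4(W,M)\cong H^4(W)$. So the intersection form is unimodular, and the product of two classes of degree $4$ is a number. Let $\sigma$ be the signature, let $p_1=p_1(W)$, and put
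\[
S(z)=\tfrac1{48}(z^2+zc)(2z^2+2zc+c^2-p_1).
\]
The Kreck--Stolz invariants \cite[(2.7)]{KS91} (see also \cite[Section 2]{EZ14}) are, modulo $\Z$,
\[
s_1=-\frac{\sigma}{224}+\frac{p_1^2}{896}-\frac{c^2p_1}{192}+\frac{c^4}{384},\qquad s_2=S(z),\qquad s_3=S(2z).
\]
They change sign with the orientation of $M$. Substituting $p_1=2p+c^2$ gives
\begin{equation}\label{EQ:KS}
a=\frac{p^2-\sigma}{8}-\frac{4pc^2+c^4}{24},\qquad
b=\frac{(z^2+zc)(z^2+zc-p)}{2},\qquad
t=z^4+\frac{4z^3c+zcp}{6}.
\end{equation}

\begin{Theorem}[Kreck--Stolz \cite{KS91,KS98}, Kruggel {\cite[Theorem 0.1]{Kr98}}]\label{T:KS}
The oriented diffeomorphism type of a spin cohomology $S^2\times S^5$ is classified by $(s_1,s_2,s_3)$, and the oriented homeomorphism type by $(28s_1,s_2,s_3)$. The oriented homotopy type is classified by $2s_2$ among the manifolds with $\pi_4=0$, and by $s_2$ among those with $\pi_4\cong\Z/2$.
\end{Theorem}

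\subsection{The diffeomorphism and homeomorphism classifications}
The next statement is essentially due to Wang \cite{Wa22}. We include the short proof.

\begin{Proposition}\label{P:class}
The triple $(a,b,t)$ identifies the set of oriented diffeomorphism types with $\Z/28\times\Z/12\times\Z/2$. The pair $(b,t)$ classifies the oriented homeomorphism types.
\end{Proposition}

\begin{proof}
Take $c=0$. Then $p=p_1/2$ reduces to the fourth Wu class, so it is characteristic for the intersection form. Hence $p^2\equiv\sigma\bmod 8$ and $z^4\equiv z^2p\bmod2$, and the three numbers in \eqref{EQ:KS} are integers. By Theorem~\ref{T:KS}, it remains to realise all values.

Let $\tau\in\{0,1\}$ and let $\gamma$ be the Hopf bundle over $\CP^2$. Plumb the disc bundle of $\gamma\oplus\mathbb{R}^2$ with a $D^4$-bundle over $S^4$ of Euler number $\tau$. The result $W$ is spin and has the unimodular intersection matrix $\left(\begin{smallmatrix}0&1\\1&\tau\end{smallmatrix}\right)$, so $\partial W$ is a spin cohomology $S^2\times S^5$. The class $z^2$ is dual to $[S^4]-\tau[\CP^2]$, and $p[\CP^2]=2$. Thus $t=\tau$ and $b=(\tau-p[S^4])/2$. Here $p[S^4]$ can be any integer congruent to $\tau$ modulo $2$, so $b$ is arbitrary. Finally, boundary connected sum with the $E_8$-plumbing changes $a$ by $-1$ and fixes $b$ and $t$.
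\end{proof}

\subsection{The homotopy classification}
The following is \cite[Proposition 3.6]{Re26}, with a direct proof.

\begin{Proposition}\label{P:pi4}
We have $\pi_4(M)\cong\Z/2$ if $t=0$, and $\pi_4(M)=0$ if $t=1$. Hence the oriented homotopy types are classified by $t$ together with $b\bmod12$ if $t=0$, and $b\bmod 6$ if $t=1$.
\end{Proposition}

\begin{proof}
Write $M\simeq X\cup e^7$ with $X=S^2\cup_{\eta\circ\psi}e^5$, where $\eta$ is the Hopf map and $\psi\in\pi_4(S^3)$. Let $\varepsilon\in\Z/2$ be the class of $\psi$. Then $\pi_4(M)$ is $\Z/2$ if $\varepsilon=0$ and trivial otherwise, so we must show that $t=\varepsilon$. We use coefficients in $\Z/2$.

Let $K\supset M$ be the mapping cylinder of a map $M\to\CP^\infty$ that classifies a generator of $H^2(M;\Z)$. Let $\xi\in H^4(K,M)$ and $y\in H^5(M)$ be the generators. Since $\Sq^2$ vanishes on $H^4(K)$, the class $\Sq^2\xi$ is a multiple of the coboundary $\partial y\in H^6(K,M)$. To find the multiple, restrict to the map $X\to\CP^2=S^2\cup_\eta e^4$ given by the identity on $S^2$ and by the cone on $\psi$. Its cofibre is $S^4\cup_{\Sigma\psi}e^6$, where $\xi$ and $\partial y$ become the generators. As $\Sq^2$ detects the non-zero element of $\pi_5(S^4)$, we get $\Sq^2\xi=\varepsilon\,\partial y$.

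Now take a coboundary with $c=0$, and pull $\xi$ back along a map $(W,M)\to(K,M)$ that extends the identity and classifies $z$. Then $\xi$ lifts $z^2$. Since $W$ is spin, Wu's formula gives
\[
0=\Sq^2(z\xi)=z^2\xi+\varepsilon\,z\,\partial y\in H^8(W,M).
\]
Evaluating on $[W,M]$ yields $t=z^4=\varepsilon\langle zy,[M]\rangle=\varepsilon$. The last claim follows from Theorem~\ref{T:KS}.
\end{proof}

\section{Principal circle bundles}\label{S:bundles}

\subsection{Topology of the quotient space}
The two lemmas of this subsection restate \cite[Lemmas 1 and 2]{Xu25} in the language of lattices. For a closed oriented $6$-manifold $N$ and $e\in H^2(N)$, we equip $H=H^2(N)$ with the symmetric form
\[
x\cdot y=exy .
\]
We call $(N,e)$ \emph{admissible} if $N$ is simply-connected, $H_2(N)\cong\Z^2$, $H^3(N)=0$, the class $e$ is primitive, the form $x\cdot y$ is unimodular, and $w_2(N)$ is $0$ or the reduction of $e$.

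\begin{Lemma}\label{L:adm}
$M=M(N,e)$ is a spin cohomology $S^2\times S^5$ if and only if $(N,e)$ is admissible.
\end{Lemma}

\begin{proof}
By the homotopy sequence, $\pi_1(M)=0$ and $\pi_2(M)\cong\Z$ hold exactly when $\pi_1(N)=0$, $\pi_2(N)\cong\Z^2$ and $e$ is primitive. Assume this. By the Gysin sequence, $H^3(M)=H^4(M)=0$ exactly when $H^3(N)=0$ and $e\colon H^2(N)\to H^4(N)$ is bijective. Poincar\'e duality then determines the ring $H^*(M)$. Finally, $w_2(M)$ is the pull-back of $w_2(N)$, and the kernel of the pull-back on $H^2(N;\Z/2)$ is spanned by $e$.
\end{proof}

Let $(N,e)$ be admissible. Extend $e$ to a basis $(e,z)$ of $H$ and put
\[
A=e^3,\quad B=e^2z,\quad C=ez^2,\quad D=z^3,\quad \delta=AC-B^2=\pm1 .
\]
We describe a vector $v\in H$ by its \emph{coordinates} $(v_1,v_2)=(v\cdot e,v\cdot z)$. Inverting the Gram matrix gives
\begin{equation}\label{EQ:dual}
v\cdot v=\delta\,(Cv_1^2-2Bv_1v_2+Av_2^2).
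\end{equation}
Let $c=e$ if $N$ is spin, and $c=0$ otherwise. Define $q\in H$ and $\rho\in H\otimes\Q$ by
\[
eq=z^2+zc,\qquad 4e\rho=p_1(N)+e^2-c^2 .
\]

\begin{Lemma}\label{L:parity}
The vector $\rho$ lies in $H$, and the following hold.
\begin{enumerate}
\item If $N$ is spin, then $\rho\cdot x\equiv x^3\bmod6$ and $x\cdot x\equiv e\cdot x\bmod2$ for all $x\in H$. Moreover, $A$ is even and $B$, $C$ are odd.
\item If $N$ is non-spin, then the form is even and $\rho\cdot e\equiv\frac12\,e\cdot e\bmod2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The first congruence is \eqref{EQ:Wall}, and it shows that $\rho\in H$ by unimodularity. It also shows that $x\mapsto x^3$ is additive modulo $2$. Expanding $(x+e)^3$ then gives the second congruence. In particular $B\equiv C\bmod 2$, and the parities follow because $AC-B^2$ is odd.

(2) Subtracting \eqref{EQ:Jupp} for $\omega=e$ from \eqref{EQ:Jupp} for $\omega=e+2x$, we get
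\[
p_1x\equiv3e^2x+6ex^2+4x^3\pmod{24}.
\]
Adding the same congruence for $-x$ shows that $x\cdot x=ex^2$ is even. Hence $4\mid(p_1+e^2)x$, that is, $\rho\in H$. Finally, \eqref{EQ:Jupp} for $\omega=e$ says that $4\rho\cdot e\equiv2e^3\bmod48$.
\end{proof}

\subsection{$s$-invariants of the total space}

\begin{Lemma}\label{L:inv}
Let $\sigma$ be the signature of $H$. The invariants of $M(N,e)$ are
\[
a=\frac{\rho\cdot\rho}{2}-\frac{8\rho\cdot c+c\cdot c+3\sigma}{24},\qquad
b=\frac{(q-\rho)\cdot(q-\rho)-\rho\cdot\rho}{2},\qquad
t=\begin{cases}D+1,&N\text{ spin},\\0,&N\text{ non-spin}.\end{cases}
\]
\end{Lemma}

\begin{proof}
Let $W$ be the disc bundle. Then $w_2(W)=w_2(N)+e$ and $p_1(W)=p_1(N)+e^2$, so $(W,z,c)$ is a coboundary. By the Thom isomorphism, the intersection number of $ex,ey\in H^4(W)$ is $x\cdot y$. Substituting $p=2e\rho$, $c^2=ec$ and $z^2+zc=eq$ in \eqref{EQ:KS} gives $a$ and $b$.

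Write $z^2=ey$, so that $z^4=y\cdot y$. If $N$ is non-spin, then $t=y\cdot y$ is even. If $N$ is spin, then $y\cdot y\equiv y\cdot e=C\equiv1\bmod 2$. The remaining term of $t$ is $(4D+2\rho\cdot z)/6$, which is congruent to $D$ modulo $2$ because $\rho\cdot z\equiv D\bmod6$.
\end{proof}

All our spin examples satisfy $\rho\cdot z=D$. In that case put $P=\rho\cdot e$. Then $\rho$ and $q-\rho$ have coordinates $(P,D)$ and $(B+C-P,C)$, and \eqref{EQ:dual} gives
\begin{equation}\label{EQ:spin}
\begin{aligned}
a&=\frac\delta2\,(CP^2-2BPD+AD^2)-\frac{8P+A+3\sigma}{24},\\
b&=\frac{C+\delta(C^3-AD^2)}{2}-\delta P(C^2-BD).
\end{aligned}
\end{equation}

We can now read off the obstructions.

\begin{Proposition}\label{P:nec}
If $N$ is spin and $t=0$, then $4\mid b$. If $N$ is non-spin, then $t=0$ and both $a$ and $b$ are even.
\end{Proposition}

\begin{proof}
Let $N$ be spin and $t=0$. Then $A$ is even and $B$, $C$, $D$ are odd. The coordinates $(B+C,C+D)$ of $q$ are even, so $q=2q'$. Modulo $2$, the coordinates of $\rho$ are $(A,D)\equiv(A,B)$, so $\rho\equiv e$. Hence $q'\cdot q'\equiv q'\cdot\rho\bmod 2$, and $b=2(q'\cdot q'-q'\cdot\rho)$ is divisible by $4$.

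Let $N$ be non-spin. An even unimodular lattice of rank $2$ is hyperbolic. So $\sigma=0$, and $Q(v)=\frac12\,v\cdot v$ is odd on exactly one class in $H/2H$. Suppose that $v\cdot e\equiv Q(e)\bmod 2$. Then $Q$ has the same parity on the two distinct classes $v$ and $v+e$, so $Q(v)$ is even. This applies to $v=\rho$ by Lemma~\ref{L:parity}, and to $v=q-\rho$ because $q\cdot e=z\cdot z$ is even. Hence $a=Q(\rho)$ and $b=Q(q-\rho)-Q(\rho)$ are even.
\end{proof}

\subsection{Proof of the main result}
It remains to construct the orbit spaces. We begin with the spin case.

\begin{Proposition}\label{P:spin}
Let $a_0,b_0\in\Z$ and $t_0\in\{0,1\}$, with $t_0=1$ or $4\mid b_0$. Then there are admissible pairs $(N,e)$ with $N$ spin and $|e^3|$ arbitrarily large such that $M(N,e)$ has invariants $(a_0,b_0,t_0)$.
\end{Proposition}

\begin{proof}
Reversing the orientation negates all invariants, so we may assume that $b_0\not\equiv1\bmod3$. Let $\delta=1$ if $b_0$ is odd and $\delta=-1$ if $b_0$ is even, and put
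\[
F(P)=12\delta P^2-8P-4\delta-3-24a_0 .
\]
Modulo $7$, the quadratic polynomial $F$ takes four values, and four residues are squares. So one of its values is a square. By the Chinese remainder theorem, there is an integer $P$ such that $F(P)$ is a square modulo $7$ and
\[
P\equiv\tfrac{1+\delta}{2}-\delta b_0\pmod{12}.
\]
This $P$ is even, so $F(P)\equiv1\bmod8$, and $F(P)$ is a square modulo $32$. Modulo $3$ we have $F(P)\equiv P-\delta$, which is $-b_0$ if $\delta=1$ and $b_0+1$ if $\delta=-1$. This is a square as well. Hence there are arbitrarily large integers $B$ with
\begin{equation}\label{EQ:key}
B^2\equiv F(P)\pmod{672}.
\end{equation}

Put $A=B^2+\delta$ and $C=1$. Put $D=0$ if $t_0=1$, and $D=21$ if $t_0=0$. These numbers define a trilinear form on $\Z e\oplus\Z z$, and we set $w_2=0$, $p_1e=4P$ and $p_1z=4D$. By \eqref{EQ:key}, $B$ is odd and $A\equiv P\bmod6$. Therefore
\[
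(ie+jz)^3=i^3A+3ij(iB+j)+j^3D\equiv iP+jD\pmod 6,
\]
which is \eqref{EQ:Wall}. So Theorem~\ref{T:Jupp} provides an admissible pair $(N,e)$. It has $e^3=B^2+\delta$, $\sigma=1+\delta$ and $t=t_0$. With $E=\delta D\bigl(\frac12AD-BP\bigr)$, formula \eqref{EQ:spin} reads
\[
a=a_0+\frac{F(P)-B^2}{24}+E,\qquad b=\frac{1+\delta}{2}-\delta P-E .
\]
If $D=0$, then $E=0$. If $D=21$, then $4\mid b_0$ and $\delta=-1$, so $4\mid P$ and $8\mid A$, and therefore $84\mid E$. In both cases $a\equiv a_0\bmod28$ and $b\equiv b_0\bmod12$.
\end{proof}

In the non-spin case we use three families. The first of them also appears in the proof of \cite[Theorem 4.1]{Re26}.

\begin{Proposition}\label{P:nonspin}
Let $a_0,b_0\in\Z$ be even. Then there are admissible pairs $(N,e)$ with $N$ non-spin and $|e^3|$ arbitrarily large such that $M(N,e)$ has invariants $(a_0,b_0,0)$.
\end{Proposition}

\begin{proof}
For integers $r,u,D,k$ with $k\equiv D+1\bmod6$, let
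\[
(A,B,C)=(2r,1,0),\qquad w_2=e\bmod2,\qquad p_1e=2r+48u,\qquad p_1z=4k-1 .
\]
For $\omega=ie+2jz$ with $i$ odd, we have
\[
\omega^3-p_1\omega=2r(i^3-i)-48ui+6j(i^2-1)+8j(j^2D+1-k).
\]
Each summand is divisible by $48$, so Theorem~\ref{T:Jupp} provides an admissible pair, with $\delta=-1$ and $\sigma=0$. The vectors $\rho$ and $q$ have coordinates $(r+12u,k)$ and $(0,D)$, and \eqref{EQ:dual} becomes $\frac12\,v\cdot v=v_1v_2-rv_2^2$. Lemma~\ref{L:inv} gives
\[
a=12ku-rk(k-1),\qquad b=rD(2k-D-1)-12uD\equiv rD(D+1)\pmod{12}.
\]
We use three values of $(D,k)$:
\[
\begin{array}{c|c|c|c}
(D,k)&a&b\bmod 12&(a,b)\bmod4\text{ for odd }r\\\hline
(1,2)&24u-2r&2r&(2,2)\\
(1,-4)&-48u-20r&2r&(0,2)\\
(4,-1)&-12u-2r&8r&(2,0)
\end{array}
\]
For even $r$, each row gives $(0,0)$ modulo $4$. Choose the row and the parity of $r$ to match $(a_0,b_0)$ modulo $4$. Then choose $r\bmod3$ to match $b_0\bmod3$, and $u$ to match $a_0\bmod7$. The number $e^3=2r$ can be arbitrarily large.
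\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
The conditions in (1) and (2) are necessary by Lemma~\ref{L:adm} and Proposition~\ref{P:nec}. If one of them holds, then Proposition~\ref{P:spin} or~\ref{P:nonspin}, together with Proposition~\ref{P:class}, gives actions of the required kind on $M$ with $|e^3|$ unbounded. By \eqref{EQ:cube}, this proves (1)--(3).

Condition (1) holds for $28\cdot(12+3)=420$ of the $672$ triples. Condition (2) adds the $14\cdot3=42$ triples with $t=0$, $b\equiv2\bmod4$ and $a$ even, which makes $462$. The pairs $(b,t)$ that occur are the $12$ with $t=1$ and the $6$ with $t=0$ and $b$ even. By Propositions~\ref{P:class} and~\ref{P:pi4}, they represent $12+6=18$ of the $24$ oriented homeomorphism types, and $6+6=12$ of the $6+12=18$ oriented homotopy types.
\end{proof}

\section{Further results}\label{S:further}

We now prove Theorem~\ref{T:B}. By Gilkey--Park--Tuschmann \cite{GPT98}, a closed, simply-connected principal circle bundle over a base of positive Ricci curvature has an invariant metric of positive Ricci curvature. So it suffices to realise the given invariants over such bases with $|e^3|$ unbounded. As in \cite{Re26}, we use the following two families.
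\begin{itemize}
\item For $(\alpha_1,\alpha_2,\alpha_3)\in\Z^3$, there is a closed, simply-connected spin $6$-manifold of positive Ricci curvature with torsion-free homology, $b_3=0$ and
\[
H^2=\Bigl\{x\in\Z^3:\sum x_i=0\Bigr\},\qquad xyz=\sum\alpha_ix_iy_iz_i,\qquad p_1x=4\sum\alpha_ix_i .
\]
This is \cite[Theorem A and Lemma 4.6]{Re24} for the star-shaped graph with three labelled leaves.
\item For $\alpha\in\Z$, the total space of the spin $S^2$-bundle over $\CP^2$ with Pontryagin number $4\alpha$ has positive Ricci curvature \cite[Theorem 2.7.3]{GW09}. Its second cohomology has a basis $(x,y)$ with $x^3=0$, $x^2y=1$, $y^2=\alpha x^2$, $w_2=x\bmod 2$ and $p_1=(4\alpha+3)x^2$ \cite[Section 2.2]{Re24}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:B} in case \textup{(1)}]
Let $\delta=\pm1$ and $n,C,D\in\Z$, and put $T=n(n+1)$. Suppose that $C>0$ divides $T^2D^2+\delta$. In the first family take
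\[
\alpha_2=(n+1)D-C,\qquad\alpha_3=nD-C,\qquad\alpha_1=(\delta+T\alpha_2\alpha_3)/C,
\]
with the basis $e=(1,n,-n-1)$, $z=(0,1,-1)$. Then $ez^2=C$ and $z^3=\rho\cdot z=D$. The determinant of the form is $\alpha_1C-T\alpha_2\alpha_3=\delta$. So the pair is admissible, and \eqref{EQ:spin} applies with $\sigma=1+\delta$ and
\begin{equation}\label{EQ:param}
B=(2n+1)C-TD,\qquad A=\frac{B^2+\delta}{C},\qquad P=(T+1)C+\frac{\delta-TBD}{C}.
\end{equation}

Every residue class of $(n,C,D)$ modulo $672$ with $C$ a unit and $C\equiv1\bmod4$ occurs in this way. Indeed, take $n>0$ and, by Dirichlet's theorem, a prime $C>n+1$ in the given classes. Since $-\delta$ is a square modulo $C$, there are arbitrarily large $D$ in the given class with $C\mid T^2D^2+\delta$. As $D$ grows, $e^3=A$ is unbounded.

Now $24a$ and $2b$ are integer polynomials in $n$, $C$, $D$ and $C^{-1}$. Hence we may prescribe the parameters separately: modulo $32$ to fix $t$ and $(a,b)\bmod4$, modulo $3$ to fix $b\bmod3$, and modulo $7$ to fix $a\bmod7$. For $D=0$, with $U=n^2+n+1$, the formulas reduce to
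\begin{equation}\label{EQ:D0}
a=\frac{UC(1+\delta UC^2)}{2}+\frac{(C-1)(C-\delta)}{8C},\qquad b=\frac{\delta C^3-C}{2}-\delta UC^3 .
\end{equation}

\emph{Modulo $32$.} Note that $(C^2-1)/8$ takes all values modulo $4$ for $C=1,5,9,13$.
\begin{itemize}
\item For $t=0$, take $\delta=-1$, $n=0$ and $D=C$. Then $B=C$ and $P=A$, so $a=A/8=(C^2-1)/8C$ is arbitrary modulo $4$. Also $4\mid b$ by Proposition~\ref{P:nec}.
\item For $t=1$ and even $b$, take $\delta=-1$ and $D=0$. Then $b\equiv U-1\bmod 4$ is $0$ or $2$ for $n=0,1$, and the choice of $C$ makes $a$ arbitrary modulo $4$.
\item For $t=1$ and odd $b$, take $\delta=1$, $C=1$ and $D=0$. Then $n=0,1,2,3$ give $(a,b)\equiv(1,3),(2,1),(0,1),(3,3)\bmod 4$. Up to reversing the orientation, these are all eight cases.
\end{itemize}

\emph{Modulo $3$.} For $D=0$ and $C=\pm1$, we have $b=\pm\bigl(\frac{\delta-1}2-\delta U\bigr)$. For either $\delta$, the choices $n=0,1$ give all residues.

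\emph{Modulo $7$.} For either $\delta$, all residues of $a$ occur, at the following triples $(n,C,D)$:
\[
\small
\begin{array}{c|ccccccc}
a&0&1&2&3&4&5&6\\\hline
\delta=1&(2,1,0)&(0,1,0)&(0,-1,0)&(2,-1,0)&(1,-1,0)&(1,3,-1)&(1,1,0)\\
\delta=-1&(0,1,0)&(3,-1,0)&(2,-2,0)&(1,-1,0)&(1,1,0)&(2,2,0)&(3,1,0)
\end{array}
\]
The entries with $D=0$ are read off from \eqref{EQ:D0}. For the remaining one, \eqref{EQ:param} gives $(A,B,P)\equiv(1,4,5)$, and \eqref{EQ:spin} gives $a\equiv5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B} in case \textup{(2)}]
In the second family, admissibility forces $e=\lambda x+2my$ with $\lambda$ odd. The determinant of the form is $4\alpha m^2-\lambda^2\equiv-1\bmod4$. So the admissible classes are those with $\lambda^2-4\alpha m^2=1$. Then $\bar e=\lambda x-2my$ satisfies $e\bar e=x^2$, so $4\rho=(4\alpha+3)\bar e+e$. Using $e\cdot\bar e=2m=-\bar e\cdot\bar e$ and $e\cdot e=2m(4\lambda^2-1)$, we obtain
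\begin{equation}\label{EQ:CP2}
a=\tfrac12\,\rho\cdot\rho=\tfrac14\,m\bigl(\lambda^2-(2\alpha+1)^2\bigr)=m\alpha(m^2-\alpha-1).
\end{equation}
Take $m$ odd, $\alpha=m^2+1$, $\lambda=2m^2+1$ and $z=mx+y$. Then $(e,z)$ is a basis and $z^2=ex$, so $q=x$. Thus $q\cdot q=2m$ and $q\cdot\rho=\frac14e^2x=m\lambda$, which gives
\[
a=-2m(m^2+1),\qquad b=-2m^3 .
\]
Hence $(a,b)\equiv(0,2)\bmod4$ and $b\equiv m\bmod3$. For $m\equiv0,\pm1,\pm2\bmod7$ we get $a\equiv0,\pm3,\pm1\bmod 7$. These are the $15$ required types, and $|e^3|$ is unbounded on each class of $m$ modulo $42$.
\end{proof}

\begin{Remark}\label{R:table}
The second family gives no other type with $b\equiv2\bmod4$. Indeed, $\lambda^2\equiv1\bmod8$ forces $\alpha m$ to be even, so the number \eqref{EQ:CP2} is divisible by $4$. It is also never $\pm2$ modulo $7$. To see this, check for each of $m\equiv1,2,3$ the four residues $\alpha$ for which $1+4\alpha m^2$ is a square.

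This conflicts with \cite[Table A.3]{Re26}. For example, for $\alpha=2$ and $e=3x+2y$, formula \eqref{EQ:CP2} gives $28s_1\equiv24$, while the table lists $26$. In the notation of \cite{Re26}, we trace the difference to two formulas. First, expanding $p_1^2/896$ gives a coefficient of $u$ that is larger by $\frac3{14}$ than the one in \cite[Lemma 4.10(3)]{Re26}. Second, in this example $v=-7$ for $f=e_1+e_2$, whereas \cite[Lemma 4.8]{Re26} gives $-5$.

The statement of Theorem~\ref{T:A} is not affected. We do not know whether the other $27$ manifolds with a free circle action have invariant metrics of positive Ricci curvature.
\end{Remark}

\end{document}
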